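\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gr}{Gr}

\title{Divisibility of Gopakumar--Vafa invariants in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give conditions on the genus and the degree for a Gopakumar--Vafa
invariant of the quintic threefold to be divisible by $5$, $25$ or $125$,
and we show that none of these powers can be raised. We also prove
divisibility in every genus for Calabi--Yau complete intersections, by
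bounding the degrees of the fields over which their curves are defined.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi--Yau threefold, by which we mean a smooth connected
complex projective threefold with trivial canonical bundle and
$H^1(X,\cO_X)=0$. Recall that its \emph{Gopakumar--Vafa invariants}
$n_{g,\beta}$, for a genus $g\ge0$ and a nonzero curve class $\beta$, are
defined from the Gromov--Witten invariants $N_{g,\beta}$ by the identity
\cite{GV}
$$
\sum_{g,\beta}N_{g,\beta}\,\lambda^{2g-2}q^{\beta}=
\sum_{g,\beta}\sum_{k\ge1}\frac{n_{g,\beta}}{k}
\Bigl(2\sin\frac{k\lambda}{2}\Bigr)^{2g-2}q^{k\beta}.
$$
They are integers \cite{IP}, and serve as virtual numbers of curves of
genus $g$ and class $\beta$. For a smooth quintic in $\bP^4$ we write
$n_{g,d}$, where $d$ is the degree. In genus zero these are the instanton
numbers
$$n_{0,1}=2875,\qquad n_{0,2}=609250,\qquad n_{0,3}=317206375,\quad\dots$$

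Clemens conjectured that the numbers of rational curves on the quintic are
divisible by $5^3$ (see \cite{Cl} and \cite{LY}). The closest earlier result
that we know is the following. It was deduced from the mirror formula and
the integrality of the instanton numbers, both of which have since been
proved.

\begin{thm*}[Lian--Yau, \cite{LY}]
If $5\nmid d$, then $n_{0,d}$ is divisible by $125$.
\end{thm*}

Its proof relies on the differential equation of the mirror family, as does
the later work on the $p$-adic properties of instanton numbers (see for
example \cite{BV}). In this paper we solve the divisibility problem in
arbitrary genus, where no such formula is available: even the physical
computations of $n_{g,d}$ reach only a bounded range of genera \cite{HKQ}.
The answer has to depend on $g$, since $n_{5,5}=1100$ and $n_{6,5}=10$
\cite{KKV}. Our main result is as follows.

\begin{thm}\label{mainthm}
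Let $n_{g,d}$, with $g\ge0$ and $d\ge1$, be the Gopakumar--Vafa invariants
of a smooth quintic threefold.
\begin{enumerate}
\item\label{main125} If $5\nmid d$, then $125$ divides $n_{g,d}$.
\item\label{main25} If $g\not\equiv1\pmod 5$, then $25$ divides $n_{g,d}$.
\item\label{main5} If $25\nmid d$ or $g\not\equiv1\pmod{25}$, then $5$
divides $n_{g,d}$.
\end{enumerate}
\end{thm}

The values of $n_{0,1}$, $n_{5,5}$ and $n_{6,5}$ show that the power of $5$
cannot be raised in any of the three statements. One may still ask whether
the exception in (\ref{main5}) really occurs. It does, in the first degree
allowed.

\begin{thm}\label{sharpthm}
For the quintic threefold, $n_{51,25}\equiv3\pmod 5$.
\end{thm}

Note that for $g=0$ and $5\mid d$, Theorem \ref{mainthm} gives the factor
$25$ only. We do not prove the original assertion of Clemens in those
degrees.

\medskip

A large part of this divisibility is not special to the quintic. Let $Y$ be
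a smooth complex projective variety of dimension $c+3$, let $M_1,\dots,M_c$
be globally generated line bundles on $Y$, and let $e_1,\dots,e_c$ be
positive integers. For a numerical class $\beta$ of curves on $Y$, put
$$
D(\beta)=\prod_{j=1}^c\left(\frac{e_j}{\gcd(e_j,\,M_j\cdot\beta)}\right)^2 .
$$
If $X\subset Y$ is a Calabi--Yau threefold, we denote by $n_{g,\beta}$ the
sum of its invariants over the classes that map to $\beta$.

\begin{thm}\label{cithm}
Let $X\subset Y$ be a Calabi--Yau threefold cut out transversally by
sections of $M_1^{\otimes e_1},\dots,M_c^{\otimes e_c}$. Then $D(\beta)$
divides $n_{g,\beta}$ for every $g$ and $\beta$. In particular, if $X$ is a
complete intersection in projective space and $d$ is prime to $\deg X$,
then $(\deg X)^2$ divides $n_{g,d}$ for every $g$.
\end{thm}

\medskip

All the proofs go through the stable pairs of Pandharipande and Thomas. In
section \ref{sec:pairs} we show how congruences pass from the stable pair
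invariants to the $n_{g,\beta}$. Theorem \ref{mainthm} is proved in section
\ref{sec:fermat}, where Riemann--Roch is used to bound the stabilizer of a
pair in a group of order $5^5$ acting on the Fermat quintic. The pairs fixed
by the whole group lead to Theorem \ref{sharpthm} in section
\ref{sec:pentagon}. In section \ref{sec:fields} the orbits of this group are
replaced by Galois orbits, which gives Theorem \ref{cithm}.

Sorting the solutions of an enumerative problem into orbits is an old idea;
see \cite{AK} for the lines on the Fermat quintic and \cite{Br} for a
general theory. It is also standard to bound the index of a generic variety
by specialization (\cite{Ma} is a recent instance), and to use diagonal
forms over iterated Laurent series fields for that purpose.

\section{Stable pairs and congruences}\label{sec:pairs}

Throughout, $X\subset Y$ is a Calabi--Yau threefold, curve classes are
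numerical classes on $Y$, and their degree is taken with respect to a fixed
ample divisor. For the quintic we take $Y=\bP^4$. We write $v_p$ for the
$p$-adic valuation, with $v_p(0)=\infty$.

Recall from \cite{PT1} that a \emph{stable pair} $(F,s)$ on $X$ is a pure
one-dimensional sheaf $F$ with a section $s\colon\cO_X\to F$ whose cokernel
has finite length. The image of $s$ is the structure sheaf of a
Cohen--Macaulay curve, and $(F,s)$ has no nontrivial automorphisms. The
pairs with $\chi(F)=n$ and class $\beta$ form a projective scheme
$\cM_{n,\beta}$, which is empty for $n\ll0$. It carries a virtual class of
dimension zero, whose degree $P_{n,\beta}$ is invariant under deformations
of $X$.

By a theorem of Behrend (\cite{Be}; see \cite{PT2} for stable pairs),
\begin{equation}\label{eq:behrend}
P_{n,\beta}=\chi(\cM_{n,\beta},\nu):=\sum_{k\in\bZ}k\,\chi\bigl(\nu^{-1}(k)\bigr).
\end{equation}
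Here $\nu$ is an integer valued constructible function that depends only on
the scheme $\cM_{n,\beta}$. It equals $(-1)^r$ at a smooth point of
dimension $r$.

Put $u=u(t)=2-t-t^{-1}$, and expand $u^{-1}=-\sum_{n\ge1}nt^n$. The next
statement combines the integrality theorem \cite{IP}, the finiteness theorem
\cite{DIW}, and the correspondence between Gromov--Witten invariants and
stable pairs. The latter is proved in \cite{PP} for complete intersections
in products of projective spaces, and in \cite{Pa} in general.

\begin{thm*}
For each $\beta$, the $n_{g,\beta}$ are integers and vanish for $g\gg0$.
Define integers $c_{n,\beta}$ by
\begin{equation}\label{eq:f}
f_\beta(t):=\sum_{g\ge0}n_{g,\beta}\,u^{g-1}=\sum_{n}c_{n,\beta}\,t^n .
\end{equation}
Then
\begin{equation}\label{eq:product}
Z:=1+\sum_{\beta\ne0}\sum_nP_{n,\beta}(-t)^nq^\beta
=\prod_{\beta\ne0}\prod_n\bigl(1-t^nq^\beta\bigr)^{-c_{n,\beta}}.
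\end{equation}
\end{thm*}

For $a=(n,\beta)$ we abbreviate $P_a=P_{n,\beta}$, $c_a=c_{n,\beta}$ and
$z^a=t^nq^\beta$.

\begin{lem}\label{exponents}
Let $p$ be a prime. Let $w$ be a function with values in $\bZ_{\ge0}$,
defined on the $a=(n,\beta)$ with $\beta\ne0$ effective, such that
$$
w(a+b)\le w(a)+w(b),\qquad w(ka)\le\max\{w(a)-v_p(k),\,0\}\quad(k\ge1).
$$
If $v_p(P_a)\ge w(a)$ for all $a$, then $v_p(c_a)\ge w(a)$ for all $a$.
\end{lem}

\begin{proof}
Let $R$ be the set of series $1+\sum r_az^a$ with integer coefficients, in
which $n$ is bounded below for each $\beta$, and $v_p(r_a)\ge w(a)$ for all
$a$. By the first inequality $R$ is closed under products, and $Z\in R$ by
hypothesis. If $v_p(c)\ge w(a)$, then $(1-z^a)^c\in R$. Indeed,
$\binom ck=\frac ck\binom{c-1}{k-1}$ is an integer of valuation at least
$w(a)-v_p(k)$, and the second inequality applies.

We argue by induction on the degree $\delta$ of $\beta$. Multiply $Z$ by the
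factors $(1-z^a)^{c_a}$ for all $a$ of degree less than $\delta$. Each
coefficient of the product involves finitely many factors, so the product
lies in $R$. By \eqref{eq:product} it equals
$1+\sum_{\deg a=\delta}c_az^a$ plus terms of higher degree.
\end{proof}

\begin{lem}\label{genus}
Fix a class $\beta$.
\begin{enumerate}
\item\label{genus1} An integer that divides $c_{n,\beta}$ for all $n$
divides $n_{g,\beta}$ for all $g$.
\item\label{genus2} Suppose that $25\mid c_{n,\beta}$ whenever $5\nmid n$,
and that $5\mid c_{n,\beta}$ whenever $25\nmid n$. Then
$25\mid n_{g,\beta}$ if $g\not\equiv1\pmod5$, and $5\mid n_{g,\beta}$ if
$g\not\equiv1\pmod{25}$.
\end{enumerate}
\end{lem}

\begin{proof}
The subring $\bZ[u]\subset\bZ[t,t^{-1}]$ consists of the Laurent polynomials
invariant under $t\mapsto t^{-1}$. Since the leading coefficient of $u$ is a
unit, the inclusion stays injective modulo any integer. Put
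$$h=f_\beta-n_{0,\beta}u^{-1}=\sum_{g\ge1}n_{g,\beta}u^{g-1}\in\bZ[u].$$
For $n\gg0$ we have $c_{n,\beta}=-n\,n_{0,\beta}$. So in case
(\ref{genus1}) the given integer divides $n_{0,\beta}$, hence $h$, hence all
the $n_{g,\beta}$.

In case (\ref{genus2}), taking $n$ large and prime to $5$ gives
$25\mid n_{0,\beta}$. Then $h\equiv f_\beta\pmod{25}$, and by the hypothesis
there are polynomials $A$ and $B$ over $\bZ$ with
$$h\equiv5A\bigl(u(t^5)\bigr)+B\bigl(u(t^{25})\bigr)\pmod{25}.$$
Now $u(t^5)=u^5+5\psi(u)$ for some polynomial $\psi$ over $\bZ$. Applying
this twice, we get $u(t^{25})\equiv u^{25}+5\psi(u^5)\pmod{25}$. Therefore
$h$ is a polynomial in $u^5$ modulo $25$, and a polynomial in $u^{25}$
modulo $5$.
\end{proof}

\begin{lem}\label{orbits}
Let a finite $p$-group $G$ act on $X$, preserving the class $\beta$.
\begin{enumerate}
\item If every orbit of $G$ in $\cM_{n,\beta}$ has at least $p^k$ points,
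then $p^k\mid P_{n,\beta}$.
\item If $G$ has finitely many fixed points in $\cM_{n,\beta}$, then
$P_{n,\beta}$ is congruent modulo $p$ to the sum of the values of $\nu$ at
those points.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\nu$ is $G$-invariant. Its direct image under the quotient map
$\cM_{n,\beta}\to\cM_{n,\beta}/G$ takes the value $|Gx|\,\nu(x)$ at the
orbit $Gx$. Direct images preserve weighted Euler characteristics, so both
claims follow from \eqref{eq:behrend}.
\end{proof}

\section{Symmetries of the Fermat quintic}\label{sec:fermat}

By deformation invariance, in this section and the next we may take $X$ to
be the Fermat quintic
$$x_0^5+x_1^5+x_2^5+x_3^5+x_4^5=0,$$
with indices in $\bZ/5$. Let $T=\mu_5^5/\mu_5$ be its group of diagonal
automorphisms, let $\tau$ be the cyclic shift of the coordinates, and put
$G=T\rtimes\langle\tau\rangle$. This group has order $5^5$. Fix a primitive
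fifth root of unity $\zeta$, and let $\sigma\in T$ be given by
$x_i\mapsto\zeta^ix_i$. The elements of $T$ that commute with $\tau$ are
exactly the powers of $\sigma$.

Recall that the Godeaux group $\langle\sigma,\tau\rangle\cong(\bZ/5)^2$ acts
freely on $X$. Indeed, $\sigma$ fixes only the coordinate points of $\bP^4$.
Any other subgroup of order $5$ is generated by some $\tau\sigma^k$, whose
fixed points satisfy $x_0^5=\dots=x_4^5$. None of these points lies on $X$.

\begin{lem}\label{free}
Let $(F,s)$ be a stable pair of degree $d$ on $X$, with $\chi(F)=n$.
\begin{enumerate}
\item If it is fixed by $\sigma$, then $5\mid n$ and $5\mid d$.
\item If it is fixed by $\sigma$ and $\tau$, then $25\mid n$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a finite group $A$ acts freely on $X$, with quotient map
$\rho$. An equivariant coherent sheaf descends to a sheaf $F'$ on $X/A$, so
its Euler characteristic is $\chi(F'\otimes\rho_*\cO_X)$. The bundle
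$\rho_*\cO_X$ is trivialized by $\rho$, so its rational Chern character is
$|A|$. By Riemann--Roch the Euler characteristic is $|A|\,\chi(F')$.

As stable pairs have no automorphisms, $F$ is equivariant for any group that
fixes the pair. This gives the claims on $n$. Since $\sigma$ lifts to a
matrix of order $5$, in the first case $F(1)$ is equivariant too, and $5$
divides $\chi(F(1))=n+d$.
\end{proof}

For $i\ne j$, denote by $C_{ij}$ the smooth plane quintic
$X\cap\{x_i=x_j=0\}$. These ten curves form two orbits under $G$, with
unions
$$C=\bigcup_iC_{i,i+1},\qquad C'=\bigcup_iC_{i,i+2}.$$

\begin{lem}\label{cycles}
The degree of a $G$-invariant effective $1$-cycle on $X$ is divisible by
$25$. The only ones of degree $25$ are $C$ and $C'$.
\end{lem}

\begin{proof}
Raising the coordinates to the fifth power gives the quotient map
$\pi\colon X\to X/T\cong\bP^3$, and $\pi^*\cO(1)=\cO_X(5)$. Let
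$\Gamma\subset X$ be an irreducible curve, and let $I$ be the set of $i$
such that $x_i$ vanishes on $\Gamma$. Then $|I|\le2$. A general point of
$\pi(\Gamma)$ has $5^{4-|I|}$ preimages, so the union of the $T$-translates
of $\Gamma$ has degree $5^{3-|I|}\deg\pi(\Gamma)$.

If $I$ is not empty, its five shifts are distinct, so the $G$-orbit of
$\Gamma$ consists of five such unions. Hence the degree of the $G$-orbit is
a multiple of $125$ when $|I|\le1$. When $|I|=2$, the curve $\Gamma$ is one
of the $C_{ij}$, and its orbit is $C$ or $C'$.
\end{proof}

We now put
$$
w(n,d)=\begin{cases}
3&\text{if }5\nmid d,\\
2&\text{if }5\mid d\text{ and }5\nmid n,\\
1&\text{if }(n,d)\in5\bZ^2\setminus25\bZ^2,\\
0&\text{if }(n,d)\in25\bZ^2.
\end{cases}
$$

\begin{prop}\label{stabilizers}
The $G$-orbit of a stable pair in $\cM_{n,d}$ has at least $5^{w(n,d)}$
elements.
\end{prop}

\begin{proof}
Let $H\subset G$ be the stabilizer of the pair. If $H=G$, then $w(n,d)=0$ by
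Lemmas \ref{free} and \ref{cycles}.

Next, observe that if $[G:H]\le25$ and $H\not\subset T$, then $\sigma\in H$.
In fact $H\cap T$ is then a nontrivial $5$-group normalized by $\tau$, so it
contains a nontrivial element that commutes with $\tau$. A subgroup of index
$5$ is either $T$ or not contained in $T$, so it always contains $\sigma$.
Thus $[G:H]=5$ implies $w(n,d)\le1$, by Lemma \ref{free}.

It remains to exclude that $[G:H]=25$ and $5\nmid d$. In that case
$\sigma\notin H$ by Lemma \ref{free}, so $H$ is a subgroup of $T$ of order
$125$. The $1$-cycle of the pair is $H$-invariant of degree prime to $5$.
Hence it has an irreducible component $\Gamma$ that is $H$-invariant and of
degree prime to $5$. If $x_i$ does not vanish identically on $\Gamma$, it
cuts out an invariant $0$-cycle of degree prime to $5$. So
$\Gamma\cap\{x_i=0\}$ contains a point fixed by $H$.

A point of $X$ has $r\ge2$ nonzero coordinates, and its stabilizer in $T$
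has order $5^{5-r}$. So a point fixed by $H$ has exactly two nonzero
coordinates $x_a$ and $x_b$, and $H$ is the subgroup $T_{ab}$ of those
elements of $T$ whose entries $a$ and $b$ agree. Choose such a point on
$\Gamma$. Then $x_a$ does not vanish identically on $\Gamma$, and there is a
second fixed point, at which $x_a=0$. This gives $T_{ab}=T_{a'b'}$ with
$a\notin\{a',b'\}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{stabilizers} and Lemma \ref{orbits}, we have
$v_5(P_{n,d})\ge w(n,d)$. The sets $\{w\le k\}$ are subgroups of $\bZ^2$,
and $w(5a)\le\max\{w(a)-1,0\}$. So $w$ satisfies the hypotheses of Lemma
\ref{exponents}, and
\begin{equation}\label{eq:c}
v_5(c_{n,d})\ge w(n,d)\qquad\text{for all }n\text{ and }d.
\end{equation}
Lemma \ref{genus} (\ref{genus1}) gives part (\ref{main125}), and also part
(\ref{main5}) when $25\nmid d$. Lemma \ref{genus} (\ref{genus2}) applies to
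every $d$, and gives the remaining assertions.
\end{proof}

\begin{exmp}
The curves of degree $5$ and arithmetic genus $6$ on a smooth quintic are
its plane sections. They form a Grassmannian of dimension $6$ and Euler
characteristic $10$, which accounts for $n_{6,5}=10$. On the Fermat quintic
the ones fixed by $T$ are the ten curves $C_{ij}$, so orbits of size $5$ do
occur for $w(-5,5)=1$.
\end{exmp}

\section{The invariant curves of degree 25}\label{sec:pentagon}

Write $C_i=C_{i,i+1}$, a plane curve with coordinates
$x_{i+2},x_{i+3},x_{i+4}$. The curves $C_i$ and $C_{i+2}$ are disjoint. The
set $\Sigma_i=C_i\cap C_{i+1}$ consists of five points on the line
$x_i=x_{i+1}=x_{i+2}=0$. At each of them these three variables give local
coordinates on $X$, and the ideal of $C$ is $(x_{i+1},\,x_ix_{i+2})$. Thus
$C$ has $25$ nodes, and
$$\chi(\cO_C)=5\cdot(-5)-25=-50.$$
The automorphism $x_i\mapsto x_{2i}$ of $X$ exchanges $C$ and $C'$.

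To evaluate $\nu$ at $C$ we deform it to the intersection of $X$ with an
elliptic quintic scroll. The description of these scrolls as degeneracy loci
is classical (see for example \cite{ADHPR}).

\begin{prop}\label{smooth}
The Hilbert scheme of $X$ is smooth of dimension $25$ at $C$.
\end{prop}

\begin{proof}
We first bound the tangent space. Let $\delta\colon I_C\to\cO_C$ be a
homomorphism. On $C_i$ it determines rational sections $\delta x_i$ and
$\delta x_{i+1}$ of $\cO_{C_i}(1)$, regular away from the nodes. On this
curve $x_{i+2}$ cuts out $\Sigma_i$ and $x_{i+4}$ cuts out $\Sigma_{i-1}$.
The local equations of $C$ show that
$$A_i=x_{i+2}\,\delta x_i,\qquad B_i=x_{i+4}\,\delta x_{i+1}$$
are regular sections of $\cO_{C_i}(2)$. They determine $\delta$, and we can
write
$$
A_i=\sum_{2\le j\le k\le4}a^i_{jk}\,x_{i+j}x_{i+k},\qquad
B_i=\sum_{2\le j\le k\le4}b^i_{jk}\,x_{i+j}x_{i+k}.
$$
The values of $\delta(x_{i+1})$ and $\delta(x_ix_{i+2})$ on the two branches
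agree at $\Sigma_i$. That is,
$$x_{i+3}B_i=x_{i+4}A_{i+1},\qquad A_i=B_{i+1}\qquad\text{on }\Sigma_i.$$
These equations have degree less than $5$, so they hold on the line through
$\Sigma_i$. Comparing coefficients,
\begin{gather*}
b^i_{33}=0,\qquad b^i_{34}=a^{i+1}_{22},\qquad b^i_{44}=a^{i+1}_{23},
\qquad a^{i+1}_{33}=0,\\
a^i_{33}=b^{i+1}_{22},\qquad a^i_{34}=b^{i+1}_{23},\qquad
a^i_{44}=b^{i+1}_{33}.
\end{gather*}
So $\delta$ is determined by the $25$ numbers
$a^i_{22},a^i_{23},a^i_{24},a^i_{34},b^i_{24}$, and the tangent space has
dimension at most $25$.

Now we construct a family of dimension $25$ through $C$. Let $V=\bC^5$, with
basis $\epsilon_0,\dots,\epsilon_4$, and let $Q=(V\otimes\cO)/\cO(-1)$ be
the quotient bundle on $\bP^4$. The bundle $E=\bigwedge^2Q$ is generated by
$\bigwedge^2V$. It has rank $6$, and its first two Chern classes have
degrees $3$ and $5$. For $U\in\Gr(5,\bigwedge^2V)$, let $S_U$ be the scheme
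where $U\otimes\cO\to E$ is not injective. Its points are those of the lines
whose Pl\"ucker point belongs to $\bP(U)$. When $S_U$ has dimension $2$, it
is Cohen--Macaulay of degree $5$ \cite[14.4]{Fu}, and the Hilbert--Burch
sequence
$$0\to U\otimes\cO\to E\to I_{S_U}(3)\to0$$
shows that it is cut out by cubics.

Let $U_0$ be spanned by the $\epsilon_i\wedge\epsilon_{i+1}$. A vector
$\sum\lambda_i\,\epsilon_i\wedge\epsilon_{i+1}$ is decomposable exactly when
$\lambda_i\lambda_{i+2}=0$ for all $i$. So $S_{U_0}$ is supported on the
five planes $x_i=x_{i+1}=0$. Being Cohen--Macaulay of degree $5$, it is
reduced, and likewise $S_{U_0}\cap X=C$ as schemes. Over an open
neighbourhood $\Omega$ of $U_0$, the $S_U$ and the $S_U\cap X$ are
determinantal of the expected dimension, hence flat families. Shrinking
$\Omega$, we may assume that their members are reduced.

For general $U$, the curve $\Gr(2,V)\cap\bP(U)$ is a smooth elliptic quintic
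spanning $\bP(U)$, and $S_U$ is the integral surface swept out by its lines.
This surface is neither a plane nor a quadric, so it has only one ruling,
and therefore it determines $U$. Moreover, a cubic containing the curve
$S_U\cap X$ must contain $S_U$, because $25>3\cdot5$. So $S_U\cap X$
determines $S_U$. The map from $\Omega$ to the Hilbert scheme is thus
generically injective. Its image is irreducible of dimension $25$ and
contains $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
Let $(F,s)$ be a pair of degree $25$ fixed by $G$. By Lemma \ref{cycles},
its Cohen--Macaulay curve is generically reduced and equal to $C$ or $C'$.
So $\chi(F)\ge-50$, with equality only when $s$ is surjective. The pairs
with surjective section form an open subscheme of $\cM_{n,25}$, which is
also open in the Hilbert scheme. By Proposition \ref{smooth}, $\nu=-1$ at
$\cO_C$ and at $\cO_{C'}$. Lemma \ref{orbits} gives
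\begin{equation}\label{eq:P25}
P_{-50,25}\equiv-2,\qquad P_{n,25}\equiv0\ \text{ for }n<-50\pmod5 .
\end{equation}

We compare this with \eqref{eq:product}. By \eqref{eq:c}, the exponents of
the factors with $5\nmid d$ are multiples of $125$, and those of the other
factors with $d<25$ are multiples of $5$. Using
$(1-z)^5\equiv1-z^5\pmod5$, we find
\begin{equation}\label{eq:Z25}
Z\equiv1+\Bigl(f_{25}(t)+\sum_n\frac{c_{n,5}}{5}\,t^{5n}\Bigr)q^{25}
\pmod{5,\ q^{26}}.
\end{equation}
Similarly $Z\equiv1+f_5(t)q^5\pmod{25,\ q^6}$, since $\binom ck$ is a
multiple of $25$ when $125\mid c$ and $1\le k\le5$.

A one-dimensional subscheme of degree $5$ in projective space has arithmetic
genus at most $6$ \cite{Ha}. So $\cM_{n,5}$ is empty for $n<-5$, and
$25\mid c_{n,5}$ for these $n$. Modulo $5$, the sum in \eqref{eq:Z25}
therefore involves only powers $t^m$ with $m\ge-25$. By \eqref{eq:P25}, the
lowest term of $f_{25}$ modulo $5$ is $-2t^{-50}$. The lowest term of
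$u^{g-1}$ is $(-t)^{1-g}$, so $n_{g,25}\equiv0$ for $g>51$, and
$n_{51,25}\equiv-2\pmod5$.
\end{proof}

\section{Curves on complete intersections and fields of definition}
\label{sec:fields}

We return to the setting of Theorem \ref{cithm}. For each $j$, choose
sections $s_{j0},\dots,s_{jr_j}$ that generate $M_j$, and consider the
equations
\begin{equation}\label{eq:diagonal}
\sum_{i=0}^{r_j}t_{ji}\,s_{ji}^{e_j}=0,\qquad j=1,\dots,c,
\end{equation}
with independent parameters $t_{ji}$. By Bertini's theorem they are
transversal over a dense open subset $B$ of the parameter space, and define
a smooth projective family $\cX\to B$. Its fibres are deformations of $X$,
because the transversal tuples of sections of the $M_j^{\otimes e_j}$ form a
Zariski open subset of a vector space. Let $k=\bC(B)$, and for a field
$K\supset k$ denote by $\cX_K$ the base change of the generic fibre.

\begin{prop}\label{index}
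Let $K/k$ be a finite extension. If $\cX_K$ carries a $1$-cycle of class
$\beta$, then $D(\beta)$ divides $[K:k]$.
\end{prop}

\begin{proof}
Let $\hat k$ be the field of iterated Laurent series over $\bC$ in the
$t_{ji}$. The algebra $K\otimes_k\hat k$ is a product of fields whose
degrees over $\hat k$ add up to $[K:k]$. So it is enough to prove the claim
for a finite extension $K/\hat k$.

The valuation $v$ of $\hat k$ is henselian with residue field $\bC$, and its
value group $\Lambda$ is free on the $v(t_{ji})$. Hence $v$ extends uniquely
to every finite extension, and the degree of the extension is the index of
the value groups. Fix a prime $p$, write $\Lambda_K$ for the value group of
$K$, and put
$$m_j=M_j\cdot\beta,\qquad b_j=\max\{v_p(e_j)-v_p(m_j),\,0\}.$$
We must show that $p^{2\sum b_j}$ divides $[\Lambda_K:\Lambda]$.

Fix $j$ with $b_j>0$, so that $m_j\ne0$, and fix an index $i$. Intersecting
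the given cycle with $s_{ji}=0$, we obtain a $0$-cycle of degree $m_j$ on
$\cX_K\cap\{s_{ji}=0\}$ \cite[2.3]{Fu}. This scheme thus has a closed point
$x$ whose degree $\mu$ satisfies $v_p(\mu)\le v_p(m_j)$. The terms of the
$j$-th equation \eqref{eq:diagonal} do not all vanish at $x$, so two nonzero
terms have the same valuation. In other words, there are indices $a\ne b$,
both different from $i$, with
$$v(t_{ja})-v(t_{jb})=e_j\,v\bigl((s_{jb}/s_{ja})(x)\bigr).$$
Since $\mu\Lambda_{K(x)}\subset\Lambda_K$, it follows that
\begin{equation}\label{eq:divisible}
v(t_{ja})-v(t_{jb})\in p^{b_j}\bigl(\Lambda_K\otimes\bZ_{(p)}\bigr).
\end{equation}

Repeating the argument with $a$ in place of $i$, we get a second pair
$\{a',b'\}$ that satisfies \eqref{eq:divisible} and does not contain $a$.
The two differences are a basis of a direct summand of
$\bigoplus_i\bZ\,v(t_{ji})$. Different values of $j$ involve different basis
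elements of $\Lambda$. Therefore $\Lambda_K/\Lambda$ contains
$\bigoplus_j(\bZ/p^{b_j})^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cithm}]
Let $\cM\to B$ be the relative moduli space of stable pairs on $\cX/B$ with
invariants $(n,\beta)$. It is projective over $B$. It carries a virtual
class of dimension $\dim B$, whose Gysin restriction to each fibre is the
virtual class of that fibre (\cite{PT1}, \cite[\S4]{HT}). The direct image
of this class in $B$ is therefore $P_{n,\beta}[B]$.

Write the class as $\sum l_i[W_i]$, with $l_i\in\bZ$ and subvarieties
$W_i\subset\cM$ of dimension $\dim B$. Then
$$P_{n,\beta}=\sum l_i\,[\bC(W_i):k],$$
the sum being over the $W_i$ that dominate $B$. Over each field $\bC(W_i)$
there is a stable pair of class $\beta$, and hence a $1$-cycle of that
class. By Proposition \ref{index}, $D(\beta)$ divides $P_{n,\beta}$.

For a prime $p$, put
$$w(n,\beta)=v_p\bigl(D(\beta)\bigr)
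=2\sum_j\max\{v_p(e_j)-v_p(M_j\cdot\beta),\,0\}.$$
Each summand is subadditive in $\beta$. When $\beta$ is multiplied by $p$,
each positive summand decreases, and multiplication by an integer prime to
$p$ changes none of them. So Lemma \ref{exponents} applies, and
$D(\beta)$ divides all the $c_{n,\beta}$. We conclude by Lemma \ref{genus}
(\ref{genus1}).
\end{proof}

\begin{exmp}
On the intersection of two cubics in $\bP^5$, every $n_{g,d}$ with
$3\nmid d$ is divisible by $81$. On the intersection of two quadrics and a
cubic in $\bP^6$, it is divisible by $16$ if $d$ is odd, and by $9$ if
$3\nmid d$. These powers are optimal, as the numbers of lines are
$1053=3^4\cdot13$ and $720=2^4\cdot3^2\cdot5$ (see \cite{LT}).
\end{exmp}

\begin{rem}
For the complete intersections of types $(2,4)$ and $(2,2,2,2)$ and odd $d$,
Theorem \ref{cithm} gives the factors $2^6$ and $2^8$, whereas the numbers
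of lines are $2^8\cdot5$ and $2^9$. We do not know whether these larger
powers of $2$ persist in every genus and odd degree. For the quintic and
$5\nmid d$, Theorem \ref{cithm} gives $25$, and the third factor of $5$ in
Theorem \ref{mainthm} comes from the cyclic shift $\tau$.
\end{rem}

\end{document}
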